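\documentclass[12pt]{article}
\usepackage[margin=1in, a4paper]{geometry}
\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\SSphere{{\mathbb S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Two-bump solutions of the Nirenberg problem\\ by matching at the equator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the axisymmetric Nirenberg problem on $\SSphere^n$, $n\geq4$, when the prescribed curvature has local maxima of flatness order $n-2$ at both poles. Li, Nguyen and Wang recently showed that solutions blow up as the leading coefficients of the curvature approach a critical hypersurface from one side, and stay bounded when they approach it from the other. We give a short, self-contained proof of this theorem. We solve the radial equation from each pole, expand its Cauchy data at the equator using Gronwall's inequality and the Pohozaev identity, and match the two halves. The same expansion gives existence, the a priori bound and the order of blow-up.
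\end{abstract}

\section{Introduction}

The Nirenberg problem asks which functions $K$ on the round sphere $(\SSphere^n,g_0)$ are scalar curvatures of metrics conformal to $g_0$. For $n\geq3$, the metric $u^{4/(n-2)}g_0$ has scalar curvature $K$ precisely when
\begin{equation}\label{main}
-\Delta_{g_0}u+c(n)R_0u=c(n)Ku^{\frac{n+2}{n-2}},\qquad u>0\quad\text{on }\SSphere^n,
\end{equation}
with $c(n)=\frac{n-2}{4(n-1)}$ and $R_0=n(n-1)$.

The earliest existence theorems, by Koutroufiotis \cite{K} and Moser \cite{M}, concern even functions on $\SSphere^2$. Chang and Yang \cite{CY} for $n=2$, and Bahri and Coron \cite{BC} for $n=3$, found existence criteria that require no symmetry. For compactness in these two dimensions, see \cite{CGY,H,SZ}. Li \cite{L95,L96} treated higher dimensions and discovered that solutions can then concentrate at several points at once.

For axisymmetric $K$ and $u$, equation \eqref{main} is an ordinary differential equation. It was studied from this point of view by Bianchi and Egnell \cite{BE} and by Chen and Lin \cite{CL99,CL00}, and its $\sigma_k$ analogue by Li, Nguyen and Wang \cite{LNW21}. Our purpose is to show that this point of view gives a short proof of the main theorem of the recent paper \cite{LNW} of the last three authors.

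We keep the notation of \cite{LNW}. Let $P_1,P_2$ be the south and north poles, and let $d_i\in[0,\pi]$ be the distance to $P_i$. A function is axisymmetric if it depends only on $d_2=\pi-d_1$. Put
\[
\Lambda(K):=\sup\{\|u\|_{L^\infty(\SSphere^n)}: u\in C^2(\SSphere^n)\text{ is axisymmetric and solves \eqref{main}}\},
\]
with $\sup\emptyset=0$. Fix $\mu=(\mu_1,\mu_2)\in(n-2,n)^2$, a pair $b=(b_1,b_2)$ of non-zero real numbers, and a continuous non-decreasing function $\omega$ on $[0,\pi]$ with $\omega(0)=0$. For $\nu=(K_1,K_2,-a_1,-a_2)\in\RR^4_+$, the class $\hat\Sigma_{\mu,b,\nu}$ consists of the positive axisymmetric $K\in C^1(\SSphere^n)$ such that, for $i=1,2$,
\begin{equation}\label{class}
\begin{gathered}
K=K_i+a_id_i^{n-2}+b_id_i^{\mu_i}+R^{(i)}(d_i),\\
|R^{(i)}(d)|+d\,|(R^{(i)})'(d)|\leq\omega(d)\,d^{\mu_i}\quad\text{for }0\le d\le\pi.
\end{gathered}
\end{equation}
The parameter space is divided according to the sign of
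\[
\delta=\delta(\nu):=\ln\frac{\bar c(n)\,a_1a_2}{K_1K_2},\qquad \bar c(n):=\frac{2^{2(n-3)}(n-2)^2}{(n-1)^2},
\]
into the three sets
\[
\Sigma^0:=\{\delta=0\},\qquad\Sigma^+:=\{\delta<0\},\qquad\Sigma^-:=\{\delta>0\}.
\]
By \cite[Theorem 0.20 and Corollary 0.24]{L96}, the total degree of the axisymmetric solutions is $-1$ over $\Sigma^+$ and $0$ over $\Sigma^-$, so compactness fails along any path that crosses $\Sigma^0$. The theorem of \cite{LNW} says on which side it fails. For $\bar\nu\in\Sigma^0$, set
\[
\kappa:=\begin{cases}b_1&\text{if }\mu_1<\mu_2,\\ b_2&\text{if }\mu_1>\mu_2,\\ F_{\mu,b}(\bar\nu)&\text{if }\mu_1=\mu_2,\end{cases}
\]
where
\begin{equation}\label{F}
F_{\mu,b}(\nu):=b_1W_2+b_2W_1,\qquad W_i:=|a_i|^{\frac{\mu_1}{n-2}}K_i^{-\frac{n(\mu_1-(n-2))}{2(n-2)}}.
\end{equation}

\begin{thm}[Li, Nguyen and Wang \cite{LNW}]\label{thm1}
Let $n\geq4$ and $\bar\nu\in\Sigma^0$.
\begin{enumerate}[(a)]
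\item If $\kappa>0$, then
\begin{align*}
\lim_{\varepsilon\to0^+}\ \inf_{\nu\in B_\varepsilon(\bar\nu)\cap\Sigma^-,\ K\in\hat\Sigma_{\mu,b,\nu}}\Lambda(K)&=\infty,\\
\limsup_{\varepsilon\to0^+}\ \sup_{\nu\in B_\varepsilon(\bar\nu)\cap\Sigma^+,\ K\in\hat\Sigma_{\mu,b,\nu}}\Lambda(K)&<\infty.
\end{align*}
\item If $\kappa<0$, the same two statements hold with $\Sigma^+$ and $\Sigma^-$ interchanged.
\end{enumerate}
\end{thm}

Our argument gives a more precise statement at no extra cost. Let
\[
\sigma_i:=\frac{2(\mu_i-(n-2))}{n-2}\in\Big(0,\frac4{n-2}\Big),\qquad\sigma:=\min\{\sigma_1,\sigma_2\}.
\]

\begin{thm}\label{thm2}
Let $n\geq4$, $\bar\nu\in\Sigma^0$ and $\kappa\neq0$. There are $\varepsilon_0,C>0$, depending only on $n,\mu,b,\omega,\bar\nu$, such that for all $\nu\in B_{\varepsilon_0}(\bar\nu)$ and $K\in\hat\Sigma_{\mu,b,\nu}$:
\begin{enumerate}[(i)]
\item if $\kappa\delta\leq0$, then $\Lambda(K)\leq C$;
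\item if $\kappa\delta>0$, then $C^{-1}|\delta|^{-1/\sigma}\leq\Lambda(K)\leq C|\delta|^{-1/\sigma}$.
\end{enumerate}
\end{thm}

This contains Theorem \ref{thm1}, because $\delta(\nu)\to0$ as $\nu\to\bar\nu$.

Let us compare the two proofs. In \cite{LNW} the solution is sought in $H^1$ as a sum of two bubbles and a correction, by a Lyapunov--Schmidt reduction. This calls for the coercivity of the linearized operator and a long list of interaction estimates that vary with the dimension. The a priori bound also requires knowing that every sufficiently large solution has this form.

Here we parametrize \emph{all} axisymmetric solutions by their values at the poles. The solution issued from $P_i$ reaches the equator tangent to a harmonic function $X_ir^{2-n}+Y_i$, and the two halves fit together exactly when $X_2=Y_1$ and $Y_2=X_1$. The flux identity expresses $X_i$ as an integral, and the Pohozaev identity does the same for $X_iY_i$. A crude comparison with one bubble, by Gronwall's inequality, is enough to evaluate both integrals to the order needed. The theorem then follows by inspecting signs.

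The tools are not new. The ODE approach is that of \cite{BE,CL99,CL00}, and matching Cauchy data is a familiar gluing device. The joint use of the Pohozaev identity \cite{P} and a flux (or mass-type) identity appears in \cite{LNW21}. As in \cite{LNW}, our last step uses a common scale and a ratio of scales as unknowns, and a form of Brouwer's theorem. What we add is the observation that the direct estimates in Proposition \ref{expansion} and Lemma \ref{both} can replace both the Lyapunov--Schmidt reduction and the blow-up analysis.

\section{Proof}

Write $m=\frac{n-2}2$ and $p=\frac{n+2}{n-2}$, so that $p-1=2/m$. Throughout, $\nu$ lies in a fixed compact neighborhood of $\bar\nu$ in $\RR^4_+$, and $K\in\hat\Sigma_{\mu,b,\nu}$. All constants $C$, all smallness conditions, and all terms $O(\cdot)$ and $o(\cdot)$ are uniform in such $\nu$ and $K$.

\subsection{Reduction to a matching problem}

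Use stereographic coordinates centered at $P_i$, with radial variable $r=\tan(d_i/2)$. The hemisphere around $P_i$ is $\{r\leq1\}$. Write
\[
K=k_i(r),\qquad u=R_0^{m/2}(1+r^2)^m\,v_i(r).
\]
By conformal covariance, \eqref{main} becomes $-\Delta v_i=n(n-2)k_iv_i^p$ in $\RR^n$. The two descriptions of $u$ are related by the Kelvin transform $v_2(r)=r^{2-n}v_1(1/r)$.

For $h>0$ we therefore consider the initial value problem
\begin{equation}\label{ivp}
-(r^{n-1}v')'=n(n-2)\,r^{n-1}k_iv_+^p\ \text{ on }[0,1],\qquad v(0)=K_i^{-m}h^{-1},\quad v'(0)=0,
\end{equation}
where $v_+=\max\{v,0\}$. It is equivalent to the Volterra equation
\begin{equation}\label{volterra}
v(r)=K_i^{-m}h^{-1}-n\int_0^r\big(1-(t/r)^{n-2}\big)\,t\,k_i(t)v_+(t)^p\,dt.
\end{equation}
Solutions are decreasing, and $z\mapsto z_+^p$ is Lipschitz on every half-line $(-\infty,M]$. By Picard iteration, \eqref{ivp} has a unique solution $v\in C^2[0,1]$, which depends continuously on $h$ in $C^1[0,1]$. Define the continuous functions
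\begin{equation}\label{XY}
X_i(h):=-\frac{v'(1)}{n-2}=n\int_0^1r^{n-1}k_iv_+^p\,dr>0,\qquad Y_i(h):=v(1)-X_i(h).
\end{equation}
Thus $v$ and $X_ir^{2-n}+Y_i$ agree to first order at $r=1$.

\begin{lem}\label{matching}
The axisymmetric $C^2$ solutions $u$ of \eqref{main} correspond one-to-one, via $v_i(0)=K_i^{-m}h_i^{-1}$, to the pairs $h_1,h_2>0$ satisfying
\begin{equation}\label{match}
X_2(h_2)=Y_1(h_1),\qquad Y_2(h_2)=X_1(h_1).
\end{equation}
Moreover,
\begin{equation}\label{sup}
C^{-1}\leq\|u\|_{L^\infty(\SSphere^n)}\min\{h_1,h_2\}\leq C.
\end{equation}
\end{lem}

\begin{proof}
The Kelvin transform of $Xr^{2-n}+Y$ is $Yr^{2-n}+X$. Hence \eqref{match} says exactly that the functions given by \eqref{ivp} on the two hemispheres join to a $C^1$ function $u$ on $\SSphere^n$. In particular, every axisymmetric solution of \eqref{main} gives a solution of \eqref{match}. Conversely, \eqref{match} implies $v_i\geq v_i(1)=X_1+X_2>0$ on $[0,1]$. So $u$ is positive and solves \eqref{main} on each closed hemisphere, and the equation shows that its second derivatives also agree at the equator. Finally, \eqref{sup} holds because each $v_i$ is decreasing.
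\end{proof}

\subsection{The Cauchy data at the equator}

Define
\[
\rho_i:=\sqrt{\bar c(n)}\,\frac{|a_i|}{K_i},\qquad
\gamma_i:=\frac{\mu_i2^{\mu_i}}{\sqrt{\bar c(n)}}\int_0^\infty\frac{t^{n+\mu_i-1}\,dt}{(1+t^2)^n},\qquad
\beta_i:=\gamma_i\frac{b_i}{|a_i|}K_i^{m\sigma_i/2}.
\]
The integral converges since $\mu_i<n$. Note that $\delta=\ln(\rho_1\rho_2)$.

\begin{prop}\label{expansion}
As $h\to0$,
\[
X_i(h)=h\big(1+o(h^{\sigma_i})\big),\qquad Y_i(h)=\rho_ih\big(1-\beta_ih^{\sigma_i}+o(h^{\sigma_i})\big).
\]
\end{prop}

\begin{proof}
We omit the index from $k_i,X_i,Y_i$. If $k$ is replaced by the constant $K_i$, the solution of \eqref{ivp} is the bubble
\[
V(r)=h(\lambda^2+r^2)^{-m},\qquad\lambda:=K_i^{1/2}h^{1/m}.
\]
We may assume that $\lambda\leq1$. On $(0,1]$ we have
\begin{equation}\label{V}
2^{-m}h\leq V\leq hr^{2-n},\qquad K_iV^{p-1}=\frac{\lambda^2}{(\lambda^2+r^2)^2}.
\end{equation}
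Since $\sigma_i<2/m$, both $\lambda^2$ and $\lambda^2\ln\lambda$ are $o(h^{\sigma_i})$. Using $n\geq4$, we get
\begin{equation}\label{ints}
\int_0^1rV^{p-1}\,dr\leq\frac1{2K_i},\qquad
\int_0^1r^{n-1}V^{p-1}\,dr\leq\frac{\lambda^2}{K_i}\int_0^1\frac{r\,dr}{\lambda^2+r^2}=o(h^{\sigma_i}).
\end{equation}
We also use the bound $|k-K_i|+r|k'|\leq Cr^{n-2}$ from Lemma \ref{kexp}.

\medskip\noindent
\underline{Step 1.} We show that $w:=|v-V|\leq Ch$ on $[0,1]$ for small $h$.

By the mean value theorem and \eqref{V},
\begin{equation}\label{diff}
|kv_+^p-K_iV^p|\leq Cr^{n-2}V^p+C(V+w)^{p-1}w\leq C(V+w)^{p-1}(h+w).
\end{equation}
Let $[0,r_0]\subset[0,1]$ be the largest interval starting at $0$ on which $w\leq1$. Subtracting the equations \eqref{volterra} for $v$ and $V$ gives
\[
h+w(r)\leq h+C\int_0^rt\,(V+1)^{p-1}(h+w)\,dt\qquad\text{for }r\leq r_0.
\]
By \eqref{ints}, $\int_0^1t(V+1)^{p-1}dt\leq C$. Gronwall's inequality now yields $w\leq Ch$ on $[0,r_0]$. Once $Ch<1$, this forces $r_0=1$.

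In particular $w\leq CV$, by \eqref{V}. Hence \eqref{diff} and the mean value theorem give
\begin{equation}\label{errors}
|kv_+^p-K_iV^p|\leq ChV^{p-1},\qquad
r|k'|\,|v_+^{p+1}-V^{p+1}|\leq Chr^{n-2}V^p\leq Ch^2V^{p-1}.
\end{equation}

\medskip\noindent
\underline{Step 2.} We expand $X$. By \eqref{XY}, \eqref{errors} and \eqref{ints},
\[
X=-\frac{V'(1)}{n-2}+o(h^{1+\sigma_i})=h(1+\lambda^2)^{-n/2}+o(h^{1+\sigma_i})=h\big(1+o(h^{\sigma_i})\big).
\]

\medskip\noindent
\underline{Step 3.} We expand $XY$. The Pohozaev identity (Lemma \ref{poh}) reads
\[
XY=k(1)v_+(1)^{p+1}-\int_0^1r^nk'v_+^{p+1}\,dr.
\]
By Step 1, the boundary term is $O(h^{p+1})=O(h^2\lambda^2)$. So \eqref{errors} and \eqref{ints} give
\[
XY=-\int_0^1r^nk'V^{p+1}\,dr+o(h^{2+\sigma_i}).
\]
Here $K_iV^{p+1}=h^2\lambda^2(\lambda^2+r^2)^{-n}$. Inserting the expansion \eqref{kprime} of $rk'$ and putting $r=\lambda t$, we find
\begin{align*}
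\frac{K_i}{h^2}\int_0^1r^nk'V^{p+1}\,dr
&=(n-2)2^{n-2}a_i\int_0^{1/\lambda}\frac{t^{2n-3}\,dt}{(1+t^2)^n}\\
&\quad+\lambda^{m\sigma_i}\int_0^{1/\lambda}\big(\mu_i2^{\mu_i}b_i+\zeta_i(\lambda t)\big)\frac{t^{n+\mu_i-1}\,dt}{(1+t^2)^n}.
\end{align*}
The first integral on the right equals $\frac1{2(n-1)}(1+\lambda^2)^{1-n}$, so the first term is $\sqrt{\bar c(n)}\,a_i+O(\lambda^2)$. The second integral tends to $\sqrt{\bar c(n)}\,\gamma_ib_i$ by dominated convergence. The convergence is uniform because the bound on $\zeta_i$ in \eqref{kprime} does not depend on $K$. As $a_i<0$ and $\lambda^{m\sigma_i}=K_i^{m\sigma_i/2}h^{\sigma_i}$, we arrive at
\[
XY=\rho_ih^2\big(1-\beta_ih^{\sigma_i}+o(h^{\sigma_i})\big).
\]
Dividing by the expansion of $X$ completes the proof.
\end{proof}

The next lemma says that a solution which is large at one pole is large at the other.

\begin{lem}\label{both}
If $(h_1,h_2)$ solves \eqref{match} and $\min\{h_1,h_2\}$ is sufficiently small, then
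\[
\max\{h_1,h_2\}^3\leq C\min\{h_1,h_2\}.
\]
\end{lem}

\begin{proof}
By symmetry, assume that $h_1\leq h_2$. Proposition \ref{expansion} at $P_1$ and \eqref{match} give $X_2\leq Ch_1$ and $Y_2\leq CX_2$. By \eqref{ivp}, $-r^{n-1}v_2'$ is increasing, so $-v_2'\leq(n-2)X_2r^{1-n}$ on $(0,1]$. Integrating from $r$ to $1$, we get
\[
v_2(r)\leq X_2r^{2-n}+Y_2\leq CX_2r^{2-n}.
\]
We also have $0<v_2\leq v_2(0)\leq C/h_2$. Since $p=\frac3{n-2}+\frac{n-1}{n-2}$, it follows that
\[
X_2=n\int_0^1r^{n-1}k_2v_2^p\,dr\leq C\,h_2^{-\frac3{n-2}}X_2^{\frac{n-1}{n-2}}.
\]
Hence $h_2^3\leq CX_2\leq Ch_1$.
\end{proof}

\subsection{Solvability of the matching problem}

We use the Poincar\'e--Miranda theorem \cite{Mi,Vr} in the plane: \emph{if $f,g$ are continuous real functions on a closed rectangle, $f$ is negative on the left side and positive on the right side, and $g$ is negative on the bottom and positive on the top, then $f$ and $g$ have a common zero.}

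\begin{proof}[Proof of Theorem \ref{thm2}]
Write $h_1=h$ and $h_2=e^s\rho_1h$, with $s\in\RR$. When $h_1$ and $h_2$ are small, the numbers $X_i=X_i(h_i)$ and $Y_i=Y_i(h_i)$ are positive. Then \eqref{match} is equivalent to $\Phi_1=\Phi_2=0$, where
\[
\Phi_1(s,h):=\ln\frac{X_2}{Y_1},\qquad\Phi_2(s,h):=\ln\frac{X_1X_2}{Y_1Y_2}.
\]
By Proposition \ref{expansion}, as $h_1,h_2\to0$,
\begin{equation}\label{Phi}
\Phi_1=s+o(1),\qquad\Phi_2+\delta=(\beta_1+o(1))h_1^{\sigma_1}+(\beta_2+o(1))h_2^{\sigma_2}.
\end{equation}
Consequently, as $(s,h,\nu)\to(0,0,\bar\nu)$,
\[
\frac{\Phi_2+\delta}{h^\sigma}\longrightarrow\bar\beta:=
\begin{cases}
\beta_1&\text{if }\mu_1<\mu_2,\\
\beta_2\rho_1^\sigma&\text{if }\mu_1>\mu_2,\\
\beta_1+\beta_2\rho_1^\sigma&\text{if }\mu_1=\mu_2,
\end{cases}
\]
where the right-hand side is evaluated at $\bar\nu$.

The number $\bar\beta$ has the sign of $\kappa$. This is clear in the first two cases. In the third, $\gamma_1=\gamma_2$ and, at $\bar\nu$, $\rho_1\rho_2=1$. With $W_i$ as in \eqref{F}, we therefore have
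\[
\rho_1^{-\sigma/2}\bar\beta=\sum_{i=1}^2\beta_i\rho_i^{-\sigma/2}
=\gamma_1\bar c(n)^{-\sigma/4}\sum_{i=1}^2\frac{b_i}{W_i}
=\gamma_1\bar c(n)^{-\sigma/4}\,\frac{F_{\mu,b}(\bar\nu)}{W_1W_2}.
\]

We can thus choose small $\eta,\varepsilon_0>0$, and then a small $h_0>0$, such that
\begin{equation}\label{key}
|\Phi_1-s|<\eta\qquad\text{and}\qquad\frac12h^\sigma\leq\frac{\Phi_2+\delta}{\bar\beta}\leq2h^\sigma
\end{equation}
whenever $|s|\leq\eta$, $0<h\leq h_0$ and $\nu\in B_{\varepsilon_0}(\bar\nu)$. Decreasing $\varepsilon_0$, we may also assume that $3|\delta/\bar\beta|\leq h_0^\sigma$ on $B_{\varepsilon_0}(\bar\nu)$.

\medskip\noindent
\underline{Step 1.} The upper bounds.

Let $u$ be an axisymmetric solution with $\|u\|_{L^\infty}\geq C_0$. By \eqref{sup} and Lemma \ref{both}, both $h_1$ and $h_2$ are as small as we wish if the uniform constant $C_0$ is large. Since $\Phi_1=0$, \eqref{Phi} shows that $|s|$ is small as well. We fix $C_0$ so that $h\leq h_0$ and $|s|\leq\eta$. Then \eqref{key} applies with $\Phi_2=0$, and gives
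\[
\tfrac12h^\sigma\leq\delta/\bar\beta\leq2h^\sigma.
\]
This is impossible if $\kappa\delta\leq0$, which proves (i). If $\kappa\delta>0$, it yields $\|u\|_{L^\infty}\leq C/h\leq C|\delta|^{-1/\sigma}$. As $\delta$ is bounded, we also have $C_0\leq C|\delta|^{-1/\sigma}$, and the upper bound in (ii) follows.

\medskip\noindent
\underline{Step 2.} The lower bound.

Suppose that $\kappa\delta>0$, and define $0<h_-<h_+\leq h_0$ by $h_\pm^\sigma=3^{\pm1}\delta/\bar\beta$. On the rectangle $[-\eta,\eta]\times[h_-,h_+]$, the functions $\Phi_1$ and $\Phi_2$ are continuous, and \eqref{key} gives
\[
\Phi_1(-\eta,h)<0<\Phi_1(\eta,h),\qquad\Phi_2(s,h_-)/\bar\beta<0<\Phi_2(s,h_+)/\bar\beta.
\]
By the Poincar\'e--Miranda theorem they have a common zero there. Lemma \ref{matching} turns it into a solution $u$ of \eqref{main} with
\[
u(P_i)=R_0^{m/2}K_i^{-m}h_i^{-1}\geq C^{-1}|\delta|^{-1/\sigma},\qquad i=1,2.
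\]
This completes the proof of Theorem \ref{thm2}, and with it that of Theorem \ref{thm1}.
\end{proof}

The solution just found does have two bumps. By Step 1 in the proof of Proposition \ref{expansion}, on the hemisphere around $P_i$ it is within $O(|\delta|^{1/\sigma})$, in the uniform norm, of a standard bubble concentrating at $P_i$.

\appendix

\section{Appendix: Two computations}

We record the two routine calculations used in Proposition \ref{expansion}.

\begin{lem}\label{kexp}
On $(0,1]$ we have $|k_i-K_i|+r|k_i'|\leq Cr^{n-2}$, and
\begin{equation}\label{kprime}
\begin{gathered}
rk_i'(r)=(n-2)2^{n-2}a_ir^{n-2}+\big(\mu_i2^{\mu_i}b_i+\zeta_i(r)\big)r^{\mu_i},\\
|\zeta_i(r)|\leq C\big(\omega(2r)+r^{n-\mu_i}\big).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $d=2\arctan r\leq2r$. Then $r\,\partial_r=\sin d\;\partial_d$, so \eqref{class} gives $|k_i-K_i|\leq Cd^{n-2}$ and
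\[
rk_i'(r)=\frac{\sin d}{d}\Big((n-2)a_id^{n-2}+\mu_ib_id^{\mu_i}+O\big(\omega(d)d^{\mu_i}\big)\Big).
\]
It remains to substitute $d=2r(1+O(r^2))$ and $\frac{\sin d}d=1+O(r^2)$.
\end{proof}

\begin{lem}[Pohozaev identity]\label{poh}
The solution $v$ of \eqref{ivp} satisfies
\[
X_iY_i=k_i(1)v_+(1)^{p+1}-\int_0^1r^nk_i'v_+^{p+1}\,dr.
\]
\end{lem}

\begin{proof}
Put $x(r)=-\frac{r^{n-1}v'}{n-2}$ and $y(r)=v+\frac{rv'}{n-2}$, so that $x(0)=0$, $x(1)=X_i$ and $y(1)=Y_i$. Equation \eqref{ivp} gives $x'=nr^{n-1}k_iv_+^p$ and $y'=-nrk_iv_+^p$. Therefore
\[
(xy)'=nr^{n-1}k_iv_+^p\Big(v+\frac{2rv'}{n-2}\Big)=k_i\,\big(r^nv_+^{p+1}\big)'.
\]
Now integrate by parts over $[0,1]$.
\end{proof}

\end{document}
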